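\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\thd}{\ensuremath{\mathrm{th}}}
\newtheorem{observation}{Observation}

\begin{document}
\pagestyle{plain}
\title{Loops and Pivots for the Threshold Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The threshold dimension $\thd(G)$ of a graph $G$ is the number of threshold
subgraphs needed to cover its edges. It is bounded from below by the chromatic
number of an auxiliary graph $G^*$ due to Chv\'atal and Hammer, and Raschle and
Simon proved in 1995 that the bound is attained when $G^*$ is bipartite. Their
proof and the later one by Francis and Jacob are both long. We give a short,
self-contained proof. The main idea is to add loops to $G$ for as long as the
auxiliary graph remains bipartite. After that, one local recoloring rule turns an
arbitrary 2-coloring of the auxiliary graph into one whose color classes extend
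to threshold subgraphs.
\end{abstract}

\section{Introduction}
Graphs are finite, and they are simple except where we add loops explicitly. We
write $u\perp v$ to say that $u$ and $v$ are \emph{distinct} non-adjacent
vertices. Edges $ab$ and $cd$ \emph{conflict}, or form an \emph{alternating
4-cycle}, if $b\perp c$ and $d\perp a$. The \emph{threshold graphs} are the
graphs in which no two edges conflict~\cite{ch}; many other descriptions of them
can be found in the book~\cite{mp}.

\begin{definition}[Threshold cover and threshold dimension]
A \emph{$k$-threshold cover} of a graph $G$ consists of $k$ threshold subgraphs
of $G$ that together contain every edge of $G$. The least $k$ for which one
exists is the \emph{threshold dimension} $\thd(G)$.
\end{definition}

Chv\'atal and Hammer~\cite{ch} introduced this parameter to count the linear
inequalities needed to describe the independent sets of $G$, and they compared it
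with the chromatic number of the following graph.

\begin{definition}[Auxiliary graph]
The vertices of $G^*$ are the edges of $G$, two of them being adjacent in $G^*$
when they conflict in $G$.
\end{definition}

Edges that conflict in $G$ also conflict in every subgraph containing both. Each
member of a threshold cover therefore gives an independent set of $G^*$, and a
lower bound follows.

\begin{lemma}[Chv\'atal--Hammer]\label{lem:lower}
Every graph $G$ satisfies $\chi(G^*)\leq\thd(G)$.
\end{lemma}

The inequality can be strict, as shown by Cozzens and Leibowitz~\cite{cl}, and
deciding whether $\thd(G)\leq 3$ is NP-complete by a result of
Yannakakis~\cite{yan}. Ibaraki and Peled~\cite{ip} conjectured that equality
holds when $\chi(G^*)=2$, and confirmed this for split graphs and for graphs
whose auxiliary graph has at most two non-trivial components. The full conjecture
was settled by Raschle and Simon~\cite{rs}.

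\begin{theorem}[Raschle--Simon]\label{thm:main}
A graph $G$ has $\thd(G)=2$ if and only if $\chi(G^*)=2$.
\end{theorem}

A second proof was found by Francis and Jacob~\cite{fj}, who color $G^*$ by the
lexicographic method of Hell and Huang~\cite{hh}, starting from a Lex-BFS
ordering of $G$. Their argument is short for split graphs. For general graphs,
most of it is spent on excluding a five-vertex configuration called a pentagon,
through a series of inductions along paths of $G^*$. Our purpose is to give a
proof that is short for all graphs. It needs no vertex ordering and no induction
along paths of $G^*$, and it treats the isolated vertices of $G^*$ like all the
others.

A pentagon arises from a closed walk of length six that alternates between
non-edges and edges of one color and visits some vertex twice. The trouble it
causes is that the chord between the two visits would have to be a loop. So we
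supply loops, as many as possible while keeping the auxiliary graph bipartite,
and show that every loop we could need is then present (Lemma~\ref{lem:loops}).
What remains resembles the theorem of Ghouila-Houri~\cite{gh} that a graph with a
quasi-transitive orientation has a transitive one, and is handled by a recoloring
step that we call a pivot.

Several ingredients come from earlier work. The plan of first removing
alternating cycles of length six, then ruling out longer ones, and finally
completing each color class to a threshold graph is that of~\cite{ip,rs}. The
completion criterion (Lemma~\ref{lem:complete}) is due to Hammer, Ibaraki and
Peled~\cite{hip}. The pivot is essentially the exchange of colors at a non-edge
that Takaoka~\cite{tak1}, working in the same line, uses for bipartite graphs; a
version for orientations appears in~\cite{tak2}. Statement~$(*)$ in the proof of
Lemma~\ref{lem:loops} is a variant of an observation on pentagons in~\cite{fj}.
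What appears to be new is the use of a maximal set of loops, and the short
analysis of the pivot in arbitrary graphs that it allows. Everything we use is
proved below.

\section{Preliminaries}
Let $G$ be a graph. For $L\subseteq V(G)$, let $G_L$ be obtained by adding a loop
$vv$ at every $v\in L$. Loops count as edges of $G_L$. The relation $\perp$ does
not depend on $L$: we never have $v\perp v$, whether or not $v$ carries a loop.
Conflicts in $G_L$ are defined as before, so a loop $aa$ conflicts with an edge
$uv$ exactly when $a\perp u$ and $a\perp v$ (here $u=v$ is allowed).

A \emph{valid coloring} of $G_L$ colors each edge red or blue so that conflicting
edges get different colors. Thus $G=G_\emptyset$ has a valid coloring if and only
if $G^*$ is bipartite. The following is immediate from the definition.

\begin{observation}\label{obs:path}
Suppose that $ab$ and $cd$ have the same color in a valid coloring of $G_L$, and
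that $b\perp c$. If $a\neq d$, then $ad\in E(G)$.
\end{observation}

We record alternating walks in a digraph $D_L$. Its \emph{nodes} are the ordered
pairs $(a,b)$ with $a\perp b$, and it has an arc
\[
(a,b)\to(c,d)\qquad\text{whenever } bc\in E(G_L).
\]
No arc joins a node to itself. When the edges of $G_L$ are colored, the arc
$(a,b)\to(c,d)$ takes the color of $bc$. Paths and cycles in $D_L$ are always
directed. Two edges conflict precisely when they give the two arcs of a 2-cycle.
Hence \emph{a coloring is valid if and only if $D_L$ has no monochromatic
2-cycle}. Our aim will be to avoid monochromatic cycles of every length, for the
following reason.

\begin{lemma}[Hammer--Ibaraki--Peled]\label{lem:complete}
If the edges of $G_L$ are colored so that $D_L$ has no red cycle, then some
threshold subgraph of $G$ contains all the red edges of $G$. The same holds for
blue.
\end{lemma}
\begin{proof}
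Every non-empty $U\subseteq V(G)$ has a vertex $v$ that either has no red edge to
$U\setminus\{v\}$ or is adjacent to all of $U\setminus\{v\}$. Indeed, otherwise
there is a node in $U\times U$, and for any such node $(a,b)$ we can choose
$c\in U$ with $bc$ red and then $d\in U$ with $c\perp d$. So every node in
$U\times U$ sends a red arc to another one, and there is a red cycle.

By induction on $|U|$, let $H$ be a threshold subgraph of $G$ with vertex set
$U\setminus\{v\}$ that contains all red edges of $G$ within that set. Add $v$ to
$H$, as an isolated vertex in the first case and as a universal vertex in the
second. Such a vertex lies in no alternating 4-cycle, so we obtain a subgraph of
the same kind for $U$. The case $U=V(G)$ is the lemma.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Both $\chi(G^*)\leq 1$ and $\thd(G)\leq 1$ say that $G$ is a threshold graph. In
view of Lemma~\ref{lem:lower}, it remains to construct a 2-threshold cover of a
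graph $G$ for which $G^*$ is bipartite. We do so in three phases.

\medskip
\noindent\textbf{Phase I.} Choose an inclusion-maximal set $L\subseteq V(G)$ such
that $G_L$ has a valid coloring.
\medskip

\noindent This is possible because $G_\emptyset$ has one. From now on $L$ is
fixed, and we write $D=D_L$.

\subsection{No missing loops}\label{sec:loops}
The choice of $L$ takes care of the case $a=d$ left out of
Observation~\ref{obs:path}.

\begin{lemma}\label{lem:loops}
If edges $ap$ and $aq$ with $p\perp q$ have the same color in some valid coloring
of $G_L$, then $a\in L$.
\end{lemma}
\begin{proof}
Let $R$ be the set of vertices joined to both $p$ and $q$ by red edges, and $B$
the set of those joined to both by blue edges. We may assume that $a\in R$. We
first show the following.
\begin{itemize}
\item[$(*)$] If $uv$ is a red edge of $G_L$, and $u\perp u'$ and $v\perp v'$ for
some $u',v'\in R$, then $u,v\in B$.
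\end{itemize}
We have $u\neq p$, since $u'p$ is an edge and $u'\perp u$. Applying
Observation~\ref{obs:path} to the red edges $uv$ and $v'p$, we see that $up$ is
an edge. It conflicts with the red edge $qu'$, so it is blue. By symmetry, $uq$,
$vp$ and $vq$ are blue edges too, which proves~$(*)$.

Let $W$ consist of the blue edges with both ends in $R$ and the red edges with
both ends in $B$. By~$(*)$ and its counterpart with the colors exchanged, an edge
that conflicts with a member of $W$ is itself in $W$. Changing the color of every
edge in $W$ therefore gives another valid coloring.

Now let $uv$ be any edge of $G_L$ with $a\perp u$ and $a\perp v$. If it was red,
then it is in $W$ by~$(*)$ with $u'=v'=a$. If it was blue, then it is not in $W$,
since $u\in R$ would make $up$ and $qa$ conflicting red edges. In both cases $uv$
is blue in the new coloring. Giving the loop $aa$ the color red thus yields a
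valid coloring of $G_{L\cup\{a\}}$, and $a\in L$ by maximality.\qed
\end{proof}

\begin{corollary}\label{cor:chord}
If $x\to y\to z$ is monochromatic under some valid coloring of $G_L$, then
$x\to z$ is an arc of $D$.
\end{corollary}
\begin{proof}
Write $x=(a',a)$, $y=(b,c)$ and $z=(d,d')$, so that $ab$ and $cd$ have the same
color and $b\perp c$. Then $ad\in E(G_L)$, by Observation~\ref{obs:path} if
$a\neq d$ and by Lemma~\ref{lem:loops} if $a=d$.\qed
\end{proof}

\subsection{No triangles}
Given a valid coloring of $G_L$, we call the node set of a monochromatic 3-cycle
of $D$ a \emph{triangle}. By Corollary~\ref{cor:chord} the reverse of such a
cycle is also present in $D$, and by validity it has the other color. So a
triangle carries a red 3-cycle and the opposite blue 3-cycle. These six arcs form
three 2-cycles, which we call its \emph{sides}.

Let $s=(p,q)$ be a node and let $\bar s=(q,p)$. To \emph{pivot at $s$} is to
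change, simultaneously, the color of every edge of $G_L$ whose ends can be named
$u,v$ so that $up$ and $qv$ are edges and both have the color opposite to that of
$uv$. In terms of $D$, an arc $x\to y$ is recolored if and only if, for some
$t\in\{s,\bar s\}$, there are arcs $x\to t\to y$ that both have the color
opposite to that of $x\to y$. (The two values of $t$ correspond to the two ways
of naming the ends.)

\begin{observation}\label{obs:pivot}
Pivot a valid coloring at $s$, and let $x\to y\to x$ be a 2-cycle. If
$\{x,y,s\}$ or $\{x,y,\bar s\}$ was a triangle, then both arcs of the 2-cycle are
recolored, and otherwise neither is. In particular, the new coloring is valid.
\end{observation}
\begin{proof}
The color opposite to that of $x\to y$ is the color of $y\to x$. Hence $x\to y$
is recolored if and only if $x\to t\to y\to x$ was a monochromatic cycle for some
$t\in\{s,\bar s\}$, that is, $\{x,y,t\}$ was a triangle. This condition is
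symmetric in $x$ and $y$.\qed
\end{proof}

\begin{lemma}\label{lem:pivot}
Pivot a valid coloring at $s$, and let $T$ be a triangle of the new coloring.
\begin{itemize}
\item[(a)] $T$ does not contain both $s$ and $\bar s$.
\item[(b)] If a side of $T$ was recolored, then each $z\in T$ lay in a triangle
of the old coloring together with a node of $\{s,\bar s\}\setminus\{z\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose that $T=\{s,\bar s,y\}$. By Observation~\ref{obs:pivot}, if $T$ was a
triangle before the pivot, then exactly two of its sides were recolored, namely
those at $y$; and if it was not, then no side was recolored. In neither case is
$T$ a triangle afterwards.

(b) Let $z\to x\to y\to z$ be the red cycle on $T$ in the new coloring. If a side
at $z$ was recolored, we are done by Observation~\ref{obs:pivot}. Otherwise
$x\to y$ was changed from blue to red, so $x\to t\to y$ was red for some
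$t\in\{s,\bar s\}$. Thus the paths $z\to x\to t$ and $t\to y\to z$ were both red
in the old coloring. By Corollary~\ref{cor:chord}, $z\to t$ and $t\to z$ are
arcs. One of them was red, and it closed one of these two paths into a red
3-cycle through $z$ and $t$.\qed
\end{proof}

\noindent\textbf{Phase II.} Start from any valid coloring of $G_L$. For each node
$s$ of $D$ in turn, pivot at $s$ twice in succession.

\begin{lemma}\label{lem:notriangles}
The coloring produced by Phase~II is valid and has no triangles.
\end{lemma}
\begin{proof}
Validity is preserved by Observation~\ref{obs:pivot}. By
Lemma~\ref{lem:pivot}(b), a node that lies in no triangle before a pivot lies in
none after it. So it is enough to show that no triangle contains $s$ just after
the two pivots at $s$.

Suppose that $T$ is such a triangle. The second pivot recolored a side of $T$: if
it did not, then $T$ was already a triangle before that pivot, and
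Observation~\ref{obs:pivot} says that its side opposite $s$ was recolored after
all. By Lemma~\ref{lem:pivot}(b) with $z=s$, some triangle contained both $s$ and
$\bar s$ after the first pivot. This contradicts Lemma~\ref{lem:pivot}(a).\qed
\end{proof}

\subsection{Constructing the cover}

\begin{lemma}\label{lem:nocycles}
After Phase~II, $D$ has no monochromatic cycle.
\end{lemma}
\begin{proof}
Otherwise let $x_0\to x_1\to\cdots\to x_{k-1}\to x_0$ be a shortest monochromatic
cycle, with subscripts modulo $k$. We may assume that it is red, and $k\geq 4$ by
Lemma~\ref{lem:notriangles}. A red arc $x_i\to x_j$ must have $j\equiv i+1$, or
it would lie on a shorter red cycle. So the arcs $x_i\to x_{i+2}$, which exist by
Corollary~\ref{cor:chord}, are blue. Then $x_0\to x_2\to x_4\to\cdots\to x_0$ is
a blue cycle of length at most $k$, and hence is also a shortest monochromatic
cycle. The same reasoning applied to it shows that $x_0\to x_4$ is a red arc.
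Therefore $4\equiv 1\pmod k$, which is impossible for $k\geq 4$.\qed
\end{proof}

\noindent\textbf{Phase III.} Using Lemma~\ref{lem:complete}, find threshold
subgraphs $H_1$ and $H_2$ of $G$ containing the red and the blue edges of $G$,
respectively.
\medskip

\noindent Lemma~\ref{lem:nocycles} guarantees that this can be done. Every edge
of $G$ is red or blue, so $H_1$ and $H_2$ form a 2-threshold cover of $G$, and
Theorem~\ref{thm:main} is proved.

\section{A shortcut for split graphs}
Suppose that $G^*$ is bipartite and that $V(G)$ is partitioned into a clique $K$
and an independent set $I$. Then Phase~I can be replaced by setting $L=K$. A loop
at a vertex of $K$ could conflict only with an edge having both ends in $I$, and
$G_K$ has no such edge. Hence every valid coloring of $G$ extends to $G_K$.
Moreover, a vertex with two non-adjacent neighbors belongs to $K$, so the
statement of Lemma~\ref{lem:loops} holds trivially. The maximality of $L$ was
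used nowhere else, and the rest of the proof is unchanged.

\section{Conclusion}
All three phases run in polynomial time. For Phase~I, it suffices to try the
vertices one at a time and keep each loop that leaves the auxiliary graph
bipartite, since a loop that is rejected once cannot become acceptable later. We
claim no gain in running time over the known algorithms~\cite{fj,rs,sr}.

Phase~I cannot simply be dropped, because without loops a pivot may destroy
validity. Let $G$ be the paraglider, that is, the graph on $\{a,b,c,d,e\}$ whose
only non-edges are $ac$, $ad$ and $be$. Color $ab$, $ae$ and $cd$ red and the
other four edges blue. This is a valid coloring of $G_\emptyset$, and it has the
pattern of the pentagon of~\cite{fj}. A pivot at $(a,d)$ turns $bc$ red, while
the conflicting edge $ae$ stays red. What fails here is
Corollary~\ref{cor:chord}: the path $(c,a)\to(b,e)\to(a,d)$ is red, but the arc
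$(c,a)\to(a,d)$ exists only once a loop has been added at $a$.

\end{document}
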